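\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maincorollary}[theorem]{Corollary}
\newtheorem{mytheorem}{Theorem}[section]
\newtheorem{lemma}[mytheorem]{Lemma}
\newtheorem{proposition}[mytheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[mytheorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
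\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Mordell--Weil groups over general $\Z_p^d$-extensions]{Mordell--Weil groups over general $\Z_p^d$-extensions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a global function field $K$ of characteristic $p$, with potentially ordinary reduction on a non-empty finite set $S$ of places. We prove that, among the characters $\chi$ of $p$-power order unramified outside $S$, those with $L(A,\chi,1)=0$ form a set of infinite codimension. It follows that, for every $d$, the group $A(L)$ is finitely generated for a general $\Z_p^d$-extension $L/K$ unramified outside $S$. It also follows that, for $K=\F_q(t)$ with any fixed $q$ and $P\in S$, the proportion of Dirichlet characters modulo $P^n$ with $L(A,\chi,1)=0$ is $O(n^{-c})$ for every $c$.
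\end{abstract}
\maketitle

\section{Main Results}

Let $A$ be a $g$-dimensional abelian variety over a global function field $K$ of characteristic $p$. Let $S$ be a non-empty finite set of places at which $A$ is \emph{potentially ordinary}: after a finite extension the reduction is semistable and its abelian part is ordinary. Good ordinary places and multiplicative places are examples. Nothing is assumed about $p$, or about the reduction of $A$ outside $S$.

For every $d$ there are $\Z_p^d$-extensions $L/K$ unramified outside $S$. The question that led Mazur \cite{maz} to study Selmer groups over such towers is whether $A(L)$ is finitely generated. We show that it is, when $L$ is general. This follows from a theorem on the characters at which the twisted $L$-function of $A$ vanishes. The same theorem gives an analogue of Rohrlich's non-vanishing theorem (see \S\ref{su:growth}).

\subsection{Notation}\label{su:not}
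Put $G=\Gal(K^s/K)$, and fix a decomposition group $G_w$ at each place $w$. Let $A^t$ be the dual of $A$. Let $K_S$ be the maximal abelian pro-$p$ extension of $K$ unramified outside $S$. A subextension $\cL/K$ of $K_S/K$ is \emph{of finite corank} if $\Gal(K_S/\cL)$ is finitely generated over $\Z_p$ and $\Gamma=\Gal(\cL/K)$ is torsion-free. Then $\Gamma$ is a product of countably infinitely many copies of $\Z_p$. Examples are $K_S$ itself and the pro-$p$ part of a Carlitz cyclotomic tower. We fix such an $\cL$.

Write $\Lambda(\Gamma)=\Z_p[[\Gamma]]$, an integral domain, and let $\hG$ be the group of continuous characters $\Gamma\to\mu_{p^\infty}$. Give $H(\Gamma)=\Hom_{cont}(\Gamma,\Z_p)$ the $p$-adic topology. Put $\Lambda=\Z_p[[T]]$. An element $a\in H(\Gamma)$ defines
$$\kappa_a:\Lambda(\Gamma)\longrightarrow\Lambda,\qquad \gamma\mapsto(1+T)^{a(\gamma)},$$
and $\Lambda_a$ denotes $\Lambda$ viewed as a $\Lambda(\Gamma)$-module via $\kappa_a$. Following Monsky \cite{mon}, a \emph{$\Z_p$-flat of codimension $c$} in $\hG$ is a coset $\chi_1\hG_1$, where $\Gamma_1$ is a torsion-free quotient of $\Gamma$ by a subgroup isomorphic to $\Z_p^c$.

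The same notation is used for $\Gamma_L=\Gal(L/K)$ when $L\subset\cL$ is a \emph{multiple $\Z_p$-extension}, that is, a $\Z_p^e$-extension for some finite $e$. The $\Z_p^d$-subextensions of $L$ correspond to the $d$-dimensional subspaces of $\Q_p\otimes H(\Gamma_L)$, so they form a Grassmannian.

Finally, fix an embedding of $\mu_{p^\infty}$ in $\mathbb C^\times$, let $L(A,\chi,s)$ be the twisted Hasse--Weil $L$-function, and put
$$\Delta_A=\{\chi\in\hG\mid L(A,\chi,1)=0\}.$$

\subsection{The main theorem}

\begin{theorem}\label{t:main}
For every $c\geq1$ there is a multiple $\Z_p$-extension $L_c\subset\cL$ with the following property. If $L$ is a multiple $\Z_p$-extension with $L_c\subset L\subset\cL$, then $\Delta_A\cap\hG_L$ is contained in a finite union of $\Z_p$-flats of codimension at least $c$ in $\hG_L$. If $\Gamma_L\simeq\Z_p^e$ and $K_n$ is the $n$th layer of $L/K$, then
$$\corank_{\Z_p}\Sel_{p^\infty}(A/K_n)=O(p^{n(e-c)}).$$
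\end{theorem}

The closest earlier result is due to Tan \cite{tan}, who builds on Ochiai and Trihan \cite{ot}. He assumes that the places of $S$ are good ordinary or split multiplicative and that $L$ contains the constant $\Z_p$-extension. He proves that the dual Selmer group over $L$ is torsion, and obtains the bound $O(p^{n(e-1)})$, which is the case $c=1$. The characteristic ideal of that module is the subject of the Iwasawa main conjecture, for which see \cite{lltt,ttt}. In Theorem \ref{t:main} the field $\cL$ need not contain any constant extension.

\subsection{When is $A(L)$ finitely generated?}

\begin{theorem}\label{t:fg}
Let $d\geq1$ and let $L'$ be a multiple $\Z_p$-extension with $L_d\subset L'\subset\cL$. For every $L$ in a non-empty Zariski open subset of the Grassmannian of $\Z_p^d$-subextensions of $L'/K$, the following hold:
\begin{enumerate}
\item[(a)] $L(A,\chi,1)\neq0$ for all but finitely many $\chi\in\hG_L$.
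\item[(b)] The group $A(L)$ is finitely generated.
\item[(c)] There is a finite subextension $F_0$ of $L/K$ such that the Mordell--Weil rank, the $p^\infty$-Selmer corank and the analytic rank of $A/F$ are each independent of the finite extension $F$ with $F_0\subset F\subset L$.
\end{enumerate}
\end{theorem}

By (c) and \cite{kt}, the Birch and Swinnerton-Dyer conjecture for $A/F_0$ implies the conjecture over all these $F$. Some extensions have to be excluded, because non-torsion dual Selmer groups do occur \cite[Appendix]{lltt}. For comparison, over complex function fields the rank modulo the trace is finite in every abelian tower with fixed branch locus \cite{char0}.

\begin{maincorollary}\label{c:all}
For every $d$ there is a $\Z_p^d$-extension $L\subset\cL$ such that $B(EL)$ is finitely generated for every finite separable extension $E/K$ and every abelian variety $B/E$ that is potentially ordinary above $S$.
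\end{maincorollary}

\subsection{The growth of the rank in $\cL$}\label{su:growth}

\begin{theorem}\label{t:density}
Suppose $\cL$ does not contain the constant $\Z_p$-extension. Let $F_n$ be the maximal subextension of $\cL/K$ with conductor dividing $n\sum_{v\in S}v$. Then, for every $c$, both
$$|\{\chi\in\Delta_A\mid\chi\text{ factors through }\Gal(F_n/K)\}|\quad\text{and}\quad\rank A(F_n)$$
are $O([F_n:K]\cdot n^{-c})$.
\end{theorem}

\begin{maincorollary}\label{c:dir}
Let $K=\F_q(t)$, and let $m\in\F_q[t]$ be a non-constant polynomial such that $A$ is potentially ordinary at its prime factors. For every $c$, the proportion of Dirichlet characters $\chi$ modulo $m^n$ with $L(A,\chi,1)=0$ is $O(n^{-c})$.
\end{maincorollary}

The model for these statements is the work of Rohrlich \cite{roh} and Kato \cite{kato} on elliptic curves over $\Q$. Over function fields, non-vanishing results for twists have been obtained from monodromy after enlarging the constant field \cite{ulm}, and from low-lying zeros for elliptic curves \cite{cl}. Here $q$ is fixed and both $q$ and $g$ are arbitrary. For the Iwasawa theory of the Carlitz tower see \cite{bbl}.

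Our results say nothing about towers ramified at places where $A$ is not potentially ordinary. They do not identify the exceptional extensions in Theorem \ref{t:fg}, and we give no bound for the implied constants.

\subsection{The method}
In \S\ref{s:height} we show that a Selmer module is torsion over \emph{every} extension of finite corank. If it were not, a $\Lambda$-adic height pairing would vanish in all directions of $\cL$. Modulo $p^k$ the coefficients of this height are separable algebraic functions, and the vanishing confines them to one finite extension of $K$. Galois theory then gives a contradiction. Heights with values in the id\`ele class group, and their vanishing on universal norms, go back to Mazur and Tate \cite{mt}. See \cite{nek} for the $\Lambda$-adic version, and \cite{pap} for non-degeneracy results on points of elliptic curves in characteristic $p$. We construct what we need directly with cocycles.

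In \S\ref{s:monsky} we extend Monsky's theorem to infinitely many variables. It turns the torsion statement, applied to all flats, into infinite codimension. The proofs are completed in \S\ref{s:proofs}.

\section{Preliminary}\label{s:pre}

Let $C$ be the complete curve with function field $K$. Fix a finite Galois extension $K'/K$ over which $A$ is semistable. Above $S$ the formal group of $A/K'$ is of multiplicative type, so $A/K$ is ordinary. Fix a finite set $\Sigma$ of places, disjoint from $S$, such that $A$ has good ordinary reduction on $U=C-(S\cup\Sigma)$ and $\operatorname{Pic}(U)=0$. Let $K_U$ be the maximal extension of $K$ unramified over $U$. Fix $v_0\in S$.

\subsection{The group $\Gamma$}
Let $H_0\subset H(\Gamma)$ be a dense $\Z_p$-submodule and let $\gamma\in\Gamma-\Gamma^p$. There is an $a\in H_0$ with $a(\gamma)=1$, and the projection $b\mapsto b-b(\gamma)a$ shows that
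\begin{equation}\label{e:dense}
H_0\cap H(\Gamma/\gamma^{\Z_p})\ \text{ is dense in }\ H(\Gamma/\gamma^{\Z_p}).
\end{equation}

\begin{lemma}\label{l:cft}
\begin{enumerate}
\item[(a)] The inertia subgroup of $\Gamma$ at each $v\in S$ has infinite rank.
\item[(b)] For each $k$, the reciprocity map $\prod_{v\in S}K_v^\times/p^k\to\Gamma/p^k$ has finite kernel.
\item[(c)] The elements $a\in H(\Gamma)$ such that the conductor of $a\bmod p^j$ has degree $O(p^j)$ form a dense submodule.
\end{enumerate}
\end{lemma}
\begin{proof}
By class field theory, the map from the $p$-adic completion of $\prod_{v\in S}K_v^\times$ to $\Gamma$ has finitely generated kernel and finite cokernel. This gives (a) and (b). For (c) we may assume $\cL=K_S$, by \eqref{e:dense}. An element of $H(\Gamma)/p$ is given by an equation $y^p-y=h$ with $h$ regular outside $S$. The Witt vector $(h,0,0,\dots)$ lifts it to an element of $H(\Gamma)$ with the required conductors.
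\end{proof}

\begin{lemma}\label{l:generic}
If $f$ is a non-zero element of $\Lambda(\Gamma)$ or of $\F_p[[\Gamma]]$, then $\{a\mid\kappa_a(f)\neq0\}$ is open and dense in $H(\Gamma)$.
\end{lemma}
\begin{proof}
Openness is clear. After dividing by a power of $p$ it suffices to treat $\F_p[[\Gamma]]$. The image of $f$ in some quotient $\F_p[[t_1,\dots,t_n]]$ is non-zero. It stays non-zero under $t_i\mapsto T^{p^{m_i}}$ if the $m_i$ increase fast enough. Thus $\kappa_b(f)\neq0$ for some $b$. For any $a$, the image of $f$ under $\gamma\mapsto(1+T)^{a(\gamma)}(1+Z)^{b(\gamma)}$ is therefore non-zero. Putting $Z=T^{p^n}$, we get $\kappa_{a+p^nb}(f)\neq0$ for all large $n$.
\end{proof}

We call $a$ \emph{ramified} if it is non-zero on the inertia group of every $v\in S$. This is also an open and dense condition.

\subsection{Simple factors of $A[p^\infty]$}
The overconvergent Dieudonn\'e isocrystal $D(A)$ on $U$ is semisimple, and its endomorphisms are given by $\End(A)\otimes\Q_p$ \cite[Theorems 1.1 and 1.2]{pal}. We may replace $A$ by an isogenous variety such that $\End(A)\otimes\Z_p$ is a maximal order. Then $1$ is a sum of orthogonal idempotents $e\in\End(A)\otimes\Z_p$, each of which cuts out an irreducible summand of $D(A)$. We call $\cG=eA[p^\infty]$ a \emph{simple factor}. Its Cartier dual $\cG^D=e^tA^t[p^\infty]$ is a simple factor for $A^t$. Put
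$$M=T_p(\cG(\overline K)),\qquad M'=T_p(\cG^D(\overline K)).$$
So $M$ describes the \'etale quotient of $\cG$, and the connected part is $\cG^0=\Hom(M',\mu_{p^\infty})$. Both $M$ and $M'$ are unramified over $U$, and they become unramified above $S$ over $K'$. Everything below applies equally to $\cG^D$, with $M$ and $M'$ exchanged.

Write $\nu$ for the group $(K^s)^\times$ \emph{in additive notation}. It has no $p$-torsion. Hence, for $F\subset K^s$, Hilbert's theorem 90 gives
\begin{equation}\label{e:nu}
\coh^0(F,\nu/p^k)=F^\times/p^k,\qquad\coh^1(F,\nu/p^k)=\Br(F)[p^k].
\end{equation}
The connecting maps of the connected-\'etale sequence over $K^s$ define the $G$-equivariant Serre--Tate pairing
$$\omega:M\times M'\longrightarrow\varprojlim_k\nu/p^k.$$
We normalize signs so that the pairing attached to $\cG^D$ is the transpose of $\omega$.

\begin{proposition}\label{p:simple}
\begin{enumerate}
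\item[(a)] Each of $\Q_p\otimes M$ and $\Q_p\otimes M'$ is zero or irreducible.
\item[(b)] Suppose both are non-zero. Then $\omega(m,\cdot)=0$ implies $m=0$, and the inertia group of some $w\in\Sigma$ has infinite image in $\operatorname{Aut}(M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the following theorem of Tsuzuki \cite{tsu} and D'Addezio \cite[Theorem 1.2.2]{dad}. Let $\mathcal N$ be a convergent subobject of an overconvergent $F$-isocrystal with constant slopes. Then $\mathcal N$ and the smallest overconvergent subobject containing it have the same first step in the slope filtration. Consequently the unit-root part of an irreducible summand of $D(A)$ or $D(A^t)$ is zero or irreducible. Unit-root isocrystals correspond to $p$-adic representations of $\pi_1(U)$ \cite{crew1}, so (a) follows.

If $\omega=0$, the connected-\'etale sequence splits uniquely over $K^s$, hence over $K$. By \cite{dj} the resulting projector lies in $\End(A)\otimes\Z_p$, contradicting the choice of $e$. So $\omega\neq0$, and its left kernel vanishes by (a). If $M$ had finite inertia at every place, the corresponding unit-root isocrystal would be overconvergent \cite{crew1}. By full faithfulness \cite{ked} it would be a proper overconvergent subobject of an irreducible object, which is impossible. A place with infinite inertia lies neither in $U$ nor in $S$.
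\end{proof}

For $\chi\in\hG$, let $F$ be the fixed field of $\ker\chi$ and put $V_p\Sel(A/F)=\Q_p\otimes\varprojlim_k\Sel_{p^k}(A/F)$. Let $s(\chi)$ and $s_\cG(\chi)$ be the multiplicities of $\chi$ in $V_p\Sel(A/F)$ and in $eV_p\Sel(A/F)$. These representations are defined over $\Q_p$, so the multiplicities depend only on $F$.

\begin{proposition}\label{p:kt}
We have $\chi\in\Delta_A$ if and only if $s(\chi)>0$. Also, $s_\cG(\chi)=s_{\cG^D}(\chi)$.
\end{proposition}
\begin{proof}
By \cite{kt}, an abelian variety $B/K$ has $L(B,1)\neq0$ if and only if $\Sel_{p^\infty}(B/K)$ is finite. Apply this to the factor $B$ of $\operatorname{Res}_{F/K}A$ belonging to the faithful characters $\chi'$ of $\Gal(F/K)$. The values $L(A,\chi',1)$ are conjugate over $\Q$, and the first assertion follows.

Kato and Trihan also identify $V_p\Sel(A/F)$, functorially in $A$, with the kernel of $1-\varphi$ on the finite-dimensional $\Q_p$-space $\coh^1_{rig,c}(U_F,D(A))$. Here $U_F$ is the preimage of $U$ and $\varphi$ is the Frobenius divided by $p$ \cite[\S\S2, 3, 5, 6]{kt}. The kernel and cokernel of $\coh^1_{rig,c}\to\coh^1_{rig}$ come from local terms, on which $\varphi$ has non-zero weights \cite[\S10]{crew2}. So Poincar\'e duality is a perfect $\varphi$-invariant pairing between the generalized $1$-eigenspaces for $A$ and for $A^t$, and $e$ is adjoint to $e^t$. An operator and its transpose have kernels of the same dimension. Hence $eV_p\Sel(A/F)$ and $e^tV_p\Sel(A^t/F)$ have the same dimension. If $F\neq K$, subtract the same equality for the subfield of index $p$.
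\end{proof}

\subsection{Flat cohomology}\label{su:flat}
Let $R$ be a finite $\Lambda(\Gamma)$-module, regarded as a $G$-module. Let $N_R=\cG[p^k]\otimes R$, where $p^kR=0$. Its \'etale quotient is $M\otimes R$, and $\coh^1(K^s,N_R^0)=\Hom(M',\nu\otimes R)$. We write $dm$ for the coboundary $\sigma\mapsto\sigma m-m$.

Take a torsor under $N_R$ and choose a $K^s$-point $P$ of its quotient by $N_R^0$. Put $\xi_\sigma=\sigma P-P$, and let $\eta$ be the class of the fiber over $P$. Then
\begin{equation}\label{e:pair}
\xi\in Z^1(G,M\otimes R),\qquad\eta\in\Hom(M',\nu\otimes R),\qquad\sigma\eta-\eta=\omega(\xi_\sigma,\cdot).
\end{equation}
Since $N_R^0(K^s)=0$, the fibers have no automorphisms. Galois descent therefore identifies $\coh^1(K,N_R)$ with the group of pairs \eqref{e:pair} modulo the pairs $(dm,\omega(m,\cdot))$. The same description holds over any extension field, and for any finite ordinary group scheme.

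Let $x=(\xi,\eta)$ be a pair for $\cG$ and $R$, and let $y=(\xi',\eta')$ be a pair for $\cG^D$ and $R'$. Given an equivariant product $R\times R'\to R''$, define
\begin{equation}\label{e:theta}
\theta(x,y)_\sigma=\eta(\xi'_\sigma)+\eta'(\xi_\sigma)+\omega(\xi_\sigma,\xi'_\sigma)\in\nu\otimes R''.
\end{equation}
It follows from \eqref{e:pair} that $\theta(x,y)$ is a $1$-cocycle. It is bilinear in $x$ and $y$. On a subgroup of $G$ where $\xi=dm$ and $\xi'=dm'$, one finds
\begin{equation}\label{e:u}
\theta(x,y)=-du,\qquad u=\omega(m,m')-\eta(m')-\eta'(m).
\end{equation}

\begin{lemma}\label{l:orth}
Over $K_w$, take $R=R'=R''=\Z/p^k$. If $x$ and $y$ represent Kummer classes of points of $A(K_w)$ and $A^t(K_w)$, then $\theta(x,y)$ is a coboundary.
\end{lemma}
\begin{proof}
By Cartier duality, $y$ defines an extension $\mathcal H$ of $\cG[p^k]$ by $\mu_{p^k}$. The character group of $\mathcal H^0$ is $M'/p^k\oplus(\Z/p^k)P'$, with $\sigma P'=P'+\xi'_\sigma$ and $\omega(m,P')=\eta'(m)$. An extension of $\eta$ by a value $\eta(P')=h$ satisfies \eqref{e:pair} exactly when $dh=\theta(x,y)$. So $\theta(x,y)$ is a coboundary if and only if $x$ lifts to $\coh^1(K_w,\mathcal H)$, that is, if and only if $x\cup y=0$. Kummer classes are orthogonal under the cup product \cite[III.7]{mil}.
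\end{proof}

\subsection{The module $X_\cG$}
The Selmer group below records a trivialization at each place of $S$, as in the theory of Selmer complexes \cite{nek}. This makes its control theorem exact.

\begin{definition}
Let $\cS_\cG(R)$ be the group of tuples $x=(\xi,\eta,(m_v)_{v\in S})$, with $(\xi,\eta)$ as in \eqref{e:pair} and $m_v\in M\otimes R$, such that:
\begin{enumerate}
\item[(S1)] $\xi=dm_v$ on $G_v$ for every $v\in S$, and $m_{v_0}=0$;
\item[(S2)] for every $w\notin S$, the class of $(\xi,\eta)$ over $K_w^{ur}$ lies in the Kummer image of $A(K_w^{ur})\otimes R$.
\end{enumerate}
Let $\cS^0_\cG(R)$ be the subgroup where $\xi$ and all the $m_v$ vanish.
\end{definition}

Over $U$, condition (S2) implies that $\xi$ factors through $\Gal(K_U/K)$, and that the values of $\eta$ lie in $K_U^\times\otimes R$ and have trivial divisor above $U$. The values of $\omega$ modulo $p^k$ also have trivial divisor there. The group $\coh^1(K_w^{ur}/K_w,A)$ is finite, and is zero at good places \cite[I.3.8]{mil}. So a fixed non-zero integer carries the classes satisfying (S2) to Kummer classes over $K_w$, whenever $G_w$ acts trivially on $R$.

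\begin{lemma}\label{l:rep}
There are finitely generated compact $\Lambda(\Gamma)$-modules $X_\cG$ and $X^0_\cG$ with
$$\cS_\cG(R)=\Hom_{\Lambda(\Gamma)}(X_\cG,R),\qquad\cS^0_\cG(R)=\Hom_{\Lambda(\Gamma)}(X^0_\cG,R),$$
functorially in $R$.
\end{lemma}
\begin{proof}
Condition (S2) asks for the vanishing of an element of $\Tor_1(\coh^1(K_w^{ur},A),R)$. This functor of $R$ is left exact, and $\nu\otimes R$ is exact. Hence $\cS_\cG$ and $\cS_\cG^0$ are left exact. By Nakayama's lemma, they are represented by finitely generated compact modules once we know that $\cS_\cG(\F_p)$ is finite.

The image of $A(K_w)$ in $\coh^1(K_w,M/p)$ is finite, because $A(K_w)$ is compact and an \'etale isogeny has open image. So $\xi$ is unramified over $U$ and has finitely many possible localizations on $S\cup\Sigma$. This leaves finitely many $\xi$. Given $\xi$, the values of the difference of two possible $\eta$ lie in $E^\times/p$, where $E$ is the splitting field of $M'/p$, and they have trivial divisor above $U$. Such elements form a finite group.
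\end{proof}

We extend the functors to profinite $R$ by projective limits. For $\chi\in\hG$ let $\cO_\chi=\Z_p[\chi(\Gamma)]$, with $\Gamma$ acting via $\chi$. Let $r_\cG(\chi)$ be the $\cO_\chi$-rank of $X_\cG\otimes\cO_\chi$, which is also that of $\cS_\cG(\cO_\chi)$. It is bounded by the number of generators of $X_\cG$. Put
$$\cE=\{\chi\in\hG\mid\chi^{[K':K]}\text{ is unramified at some }v\in S\}.$$

\begin{lemma}\label{l:compare}
We have $s_\cG(\chi)\leq r_\cG(\chi)$, with equality if $\chi\notin\cE$.
\end{lemma}
\begin{proof}
Let $F$ be the fixed field of $\ker\chi$. Consider the map
$$\Q_p\otimes\cS_\cG(\cO_\chi)\longrightarrow(\coh^1(F,V_p\cG)\otimes\cO_\chi)^{\Gal(F/K)}.$$
Let $E$ be the completion of $FK'$ at a place above $v\in S$. The formal group has finite index in $A(E)$, and its Kummer classes come from the connected part of $A[p^\infty]$. Hence the image of a Selmer class in $\coh^1(K_v,M\otimes\cO_\chi)$ is torsion. So the image of the map contains the Selmer classes, which gives the inequality.

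Suppose $\chi\notin\cE$. The inertia group of $K'$ above $v$ acts trivially on $M$ and $M'$, and non-trivially on $\cO_\chi$. Therefore $(M\otimes\cO_\chi)^{G_v}=0$, and the map is injective. The class of $x\in\cS_\cG(\cO_\chi)$ at $v$ comes from $\cG^0$, and is given by the $G_v$-invariant element $\eta-\omega(m_v,\cdot)$. Its valuation over $E^{ur}$ is an equivariant map $M'\to\cO_\chi$, so it vanishes. Thus the class is given by units, and over $E^{ur}$ it is the Kummer class of a point of the formal group. Together with (S2), this shows that a non-zero multiple of $x$ is a Selmer class.
\end{proof}

\section{The local Kummer images}\label{s:local}

\begin{proposition}\label{p:local}
Let $F=K_w$, and suppose its inertia group has infinite image in $\operatorname{Aut}(M')$. Then the Kummer image of $A(F)$ in $\coh^1(F,M)$ spans a $\Z_p$-module of infinite rank.
\end{proposition}

Let $F'/F$ be a finite Galois extension with group $\Phi$ over which $A$ is semistable. Let $\cO\subset\cO'$ be the rings of integers, $\pi$ a prime element of $\cO$, and $q_w=|\cO/\pi|$. For $B/F$ isogenous to $A$, let $\mathcal B$ be its N\'eron model over $\cO'$, and let $c(B)$ be the order of the geometric component group of $\mathcal B$. Put $\mathfrak l_B=\Lie B\cap\Lie\mathcal B$, and normalize the Haar measure on $B(F)$ by this lattice. By taking traces against a dual basis of $\cO'/\cO$, we see that the different $\mathfrak d$ of $F'/F$ satisfies
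\begin{equation}\label{e:diff}
\mathfrak d\Lie\mathcal B\subset\cO'\mathfrak l_B\subset\Lie\mathcal B.
\end{equation}

\begin{lemma}\label{l:vol}
We have $\vol B(F)\leq C_1\,c(B)$, with $C_1$ depending only on $F'/F$ and $g$.
\end{lemma}
\begin{proof}
We follow Serre's construction of a cohomologically trivial open subgroup \cite[\S1.4]{ser}. Let $z\in\cO'$ generate a normal basis, and put $\mathfrak M=\bigoplus_{\sigma\in\Phi}\sigma(z)\mathfrak l_B$. This is a free $\cO[\Phi]$-module of rank $g$. By \eqref{e:diff}, $\pi^b\Lie\mathcal B\subset\mathfrak M$ for some $b$ independent of $B$.

Choose coordinates to identify the points of the formal group of $\mathcal B$ with a subset of $\Lie\mathcal B$. Let $i>b$. On $\pi^i\mathfrak M$, the non-linear terms of the group law and of the action of $\Phi$ lie in $\pi^{2i}\Lie\mathcal B\subset\pi^{i+1}\mathfrak M$. So $\pi^i\mathfrak M$ defines a $\Phi$-stable subgroup $U_i$ of $B(F')$, and $U_i/U_{i+1}\simeq\mathfrak M/\pi\mathfrak M$ is an induced module. Hence $\coh^1(\Phi,U_i)=0$ and $[U_i^\Phi:U_{i+1}^\Phi]=q_w^g$. For large $i$ the volume of $U_i^\Phi$ equals that of $\pi^i\mathfrak M^\Phi\subset\pi^i\mathfrak l_B$. It follows that $\vol U_{b+1}^\Phi\leq1$. Finally, $[B(F):U_{b+1}^\Phi]\leq[B(F'):U_{b+1}]\leq C_1c(B)$.
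\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
Let $V^n:A^{(p^n)}\to A$ be the iterated Verschiebung, and put $A_n=A^{(p^n)}/(1-e)\ker V^n$. The induced isogeny $\phi_n:A_n\to A$ is \'etale with kernel $M/p^n$. The image of $A(F)$ in $\coh^1(F,M/p^n)$ is $A(F)/\phi_nA_n(F)$.

Let $\delta$ be the valuation of the determinant of $V$ on the $e$-part of the Lie algebra of the N\'eron model over $\cO'$. If $\delta$ were $0$, the $e$-part of the formal group would be of multiplicative type over $\cO'$, and its character module $M'$ would be unramified over $F'$. So $\delta>0$.

On the Lie algebras of the N\'eron models, $\phi_n$ is an isomorphism on the $(1-e)$-part and is $V^n$ on the $e$-part. Its determinant therefore has valuation $(1+p+\dots+p^{n-1})\delta$. By \eqref{e:diff}, the determinant relative to $\mathfrak l_{A_n}$ and $\mathfrak l_A$ has the same valuation up to $O(1)$. Semistable component groups are generated by $g$ elements, so $c(A_n)\leq p^{gn}c(A)$. Lemma \ref{l:vol} now gives, for some $\delta'>0$,
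$$\log|A(F)/\phi_nA_n(F)|\geq\delta'p^n-O(n).$$
If the span of the Kummer image were finitely generated, the left side would be $O(n)$. The group $\coh^1(F,M)$ has finite torsion and no non-zero divisible element, so its submodules of finite rank are finitely generated. Hence the rank is infinite.
\end{proof}

\section{The height pairing}\label{s:height}

The aim of this section is the following result.

\begin{mytheorem}\label{t:torsion}
For every extension $\cL/K$ of finite corank and every simple factor $\cG$, the module $X_\cG$ is torsion over $\Lambda(\Gamma)$.
\end{mytheorem}

A module $X$ with $r$ generators is torsion if and only if there are $r$ relations with non-zero determinant. Otherwise there is a non-zero homomorphism $X\to\Lambda(\Gamma)$. By Lemma \ref{l:rep}, the module attached to a quotient $\Gamma_1$ of $\Gamma$ is $X_\cG\otimes\Lambda(\Gamma_1)$. So it suffices to prove the theorem after shrinking $\cL$, and \emph{in this section we assume that every $w\in\Sigma$ splits completely in $\cL$}.

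\subsection{Test cocycles}\label{su:test}
Let $\mathbf x:X_\cG\to\Lambda(\Gamma)$ be a homomorphism, let $a\in H(\Gamma)$ be ramified, and put
$$x=\kappa_a\circ\mathbf x=(\xi,\eta,(m_v))\in\cS_\cG(\Lambda_a).$$
We pair $x$ with a tuple $y=(\xi',\eta',(m'_v))$ of one of two kinds:
\begin{enumerate}
\item[(I)] $y\in\cS_{\cG^D}(\Lambda_{-a})$.
\item[(II)] The map $\mathbf x$ factors through $X^0_\cG$, so that $\xi=0$. The cocycle $\xi'$ has values in $M'\otimes\Lambda_{-a}$, is unramified over $U$, and satisfies (S1) with the elements $m'_v$. Its class at each $w\in\Sigma$ is a $\Lambda$-linear combination of Kummer images of points of $A^t(K_w)$. No $\eta'$ is given; none is needed in \eqref{e:theta} or \eqref{e:u}.
\end{enumerate}

\begin{proposition}\label{p:key}
In either case, if $\xi'\neq0$ then $\eta=0$.
\end{proposition}

The proof takes the next two subsections. We may multiply $\mathbf x$ and $y$ by a non-zero integer. So we assume that the classes given by $\mathbf x$, and by $y$ in case (I), are Kummer classes over $K_w$ for all $w\in\Sigma$. Put $\theta=\theta(x,y)$.

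\subsection{The reciprocity law}

\begin{lemma}\label{l:open}
For every $k$ there is an open subgroup $G_k\subset G$ on which $\theta$ vanishes modulo $p^k$.
\end{lemma}
\begin{proof}
Fix $n$, put $R=\Lambda/(p^k,T^n)$, and view $\theta$ in $Z^1(G,\nu\otimes R)$. Here $G$ acts trivially on $R$, since $\kappa_a$ and $\kappa_{-a}$ cancel. By \eqref{e:nu}, $\theta$ defines an element of $\Br(K)[p^k]\otimes R$. Its local invariants vanish:
\begin{itemize}
\item at $v\in S$, because $\theta=-du_v$ on $G_v$ by \eqref{e:u}, where $u_{v_0}=0$;
\item at $w\in\Sigma$, by Lemma \ref{l:orth} and bilinearity (in case (II), lift $\xi'$ locally to a Kummer class);
\item at $w\in U$, because $\theta$ is an unramified cocycle whose values have valuation zero.
\end{itemize}
Therefore $\theta=dh$ for some $h\in\nu\otimes R$. As $\theta$ factors through $\Gal(K_U/K)$, we have $h\in K_U^\times\otimes R$. The divisor of $h$ above $U$ is Galois invariant, so it comes from $U$. Since $\operatorname{Pic}(U)=0$, we can change $h$ by an element of $K^\times\otimes R$ so that this divisor is zero. For $v\in S$ the element $h_v=h+u_v$ is fixed by $G_v$, and so gives an element of $K_v^\times\otimes R$. The family $(h_v)$ is the height of $x$ and $y$. We claim that
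\begin{equation}\label{e:rec}
\sum_{v\in S}b(\rec_v h_v)=0\quad\text{in }R,\qquad\text{for every }b\in H(\Gamma).
\end{equation}

Let $\Gamma$ act on $R[\varepsilon]$, where $\varepsilon^2=0$, by $\kappa_a\cdot(1+\varepsilon b)$. Specializing $\mathbf x$ gives an element $\tilde x\in\cS_\cG(R[\varepsilon])$ that lifts $x$. Then $\theta(\tilde x,y)=\theta+\varepsilon\theta_1$ is a cocycle with values in $\nu\otimes R[\varepsilon]$ twisted by $1+\varepsilon b$. Let $\tilde d$ be the coboundary for this twisted action. We have
$$\theta(\tilde x,y)-\tilde dh=\varepsilon\beta,\qquad\beta_\sigma=\theta_{1,\sigma}-b(\sigma)\,\sigma h,$$
and $\beta\in Z^1(G,\nu\otimes R)$ defines another Brauer class. At $w\in U$ its invariant is zero for the same reason as before, by the choice of $h$. At $w\in\Sigma$ the map $b$ vanishes on $G_w$. So $\beta=\theta_1$ there, and the invariant is zero by Lemma \ref{l:orth}. At $v\in S$, equation \eqref{e:u} gives $\theta(\tilde x,y)=-\tilde d(u_v+\varepsilon u'_v)$ for some $u'_v$, whence
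$$\beta_\sigma=-b(\sigma)h_v-(\sigma u'_v-u'_v),\qquad\sigma\in G_v.$$
The cocycle $\sigma\mapsto b(\sigma)h_v$ represents the cyclic algebra $(b,h_v)$, whose invariant is $b(\rec_vh_v)$ up to a universal sign. The invariants of $\beta$ add up to zero, and this proves \eqref{e:rec}.

By \eqref{e:rec} and Lemma \ref{l:cft}(b), the coefficient of each $T^i$ in $(h_v)_{v\in S}$ lies in a finite subgroup of $\prod_vK_v^\times/p^k$ that is independent of $n$ and $i$. Now $h=h_{v_0}$. Its coefficients lie in $(\nu/p^k)^{G_{v_0}}$, which is the multiplicative group of the henselization modulo $p^k$th powers. That group embeds in $K_{v_0}^\times/p^k$. Hence the coefficients of $h$ lie in a finite subset of $\nu/p^k$ that is independent of $n$. Let $G_k$ be the subgroup fixing this subset pointwise. It is open, and $\theta=dh$ vanishes on it for every $n$.
\end{proof}

\subsection{The proof of Proposition \ref{p:key}}
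Let $\mathcal R$ be the $p$-adic completion of $\Lambda[1/T]$. It is a discrete valuation ring with prime element $p$ and residue field $\F_p((T))$.

\begin{lemma}\label{l:irr}
There is an integer $c_0$ such that, for every $j$, a $G$-stable $\mathcal R$-submodule of $M'\otimes\mathcal R$ not contained in $p^jM'\otimes\mathcal R$ contains $p^{j+c_0}M'$.
\end{lemma}
\begin{proof}
We may assume $M'\neq0$. By Proposition \ref{p:simple}(a), the image of $\Z_p[G]$ in $\End(M')$ is an order in a matrix algebra $\operatorname{Mat}_r(D)$ over a division algebra $D$, and $M'$ is commensurable with $\cO_D^r$. The quotient of $\cO_D\otimes_{\Z_p}\mathcal R$ by a prime element of $D$ is a Laurent series field over a finite field. So every non-zero left ideal of this ring is generated by a power of that prime element. This proves the lemma for the maximal order and $\cO_D^r$. The general case follows by commensurability.
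\end{proof}

Choose $j$ with $\xi'\not\equiv0\pmod{p^j}$, let $k>j+c_0$, and work modulo $p^k$. Shrink $G_k$ so that it is normal in $G$ and acts trivially on $M/p^k$ and $M'/p^k$. Put $G'_k=G_k\cap\ker a$. Choose $\gamma\in G_k\cap G_{v_0}$ with $a(\gamma)\neq0$, and put $\lambda=\kappa_a(\gamma)$. The pairwise differences of $1,\lambda,\lambda^2$ are units of $\mathcal R$.

Let $\tau\in G'_k$. Since $\tau$ acts trivially on the coefficients, $\xi_{\sigma\tau\sigma^{-1}}=\sigma\xi_\tau$ for all $\sigma\in G$, and likewise for $\xi'$. Lemma \ref{l:open}, applied to $\gamma^i\tau\gamma^{-i}$, gives
$$\lambda^{-i}\eta(\xi'_\tau)+\lambda^i\eta'(\xi_\tau)+\omega(\xi_\tau,\xi'_\tau)=0,\qquad i=0,1,2.$$
These equations hold in $(\nu/p^k)[[T]]$, which embeds in the $\mathcal R$-module $(\nu/p^k)((T))$. Their Vandermonde determinant is a unit. Hence $\eta(\xi'_\tau)=0$ for all $\tau\in G'_k$.

Next, $\xi'$ does not vanish modulo $p^j$ on $G'_k$. Indeed, $\gamma$ is central modulo $G'_k$, so vanishing would give $\xi'_{\gamma\sigma}\equiv\xi'_{\sigma\gamma}\pmod{p^j}$ for all $\sigma\in G$. Since $\xi'_\gamma=0$ by (S1), this says $\lambda^{-1}\xi'_\sigma\equiv\xi'_\sigma$. That contradicts the choice of $j$.

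The $\mathcal R$-span of $\xi'(G'_k)$ is $G$-stable. By Lemma \ref{l:irr} it contains $p^{j+c_0}M'$ modulo $p^k$. Thus $p^{j+c_0}\eta\equiv0\pmod{p^k}$. As $\nu$ has no $p$-torsion and $k$ is arbitrary, $\eta=0$. \qed

\subsection{The proof of Theorem \ref{t:torsion}}
If $a$ is ramified, then $(M\otimes\Lambda_a)^{G_v}=0$ for $v\in S$. So an element of $\cS_\cG(\Lambda_a)$ with $\xi=0$ lies in $\cS^0_\cG(\Lambda_a)$, and it is zero if also $\eta=0$.

\begin{lemma}\label{l:mult}
If $M$ and $M'$ are both non-zero, then $X^0_\cG$ is torsion.
\end{lemma}
\begin{proof}
Suppose $\mathbf x:X^0_\cG\to\Lambda(\Gamma)$ is non-zero. By Lemma \ref{l:generic} there is a ramified $a$ with $x=\kappa_a\circ\mathbf x\neq0$, so that $\eta\neq0$. By Proposition \ref{p:key}, a non-zero cocycle of kind (II) will give a contradiction.

Apply Proposition \ref{p:simple}(b), and then Proposition \ref{p:local} to $\cG^D$. We obtain a place $w\in\Sigma$ at which the span of the Kummer image of $A^t(K_w)$ in $\coh^1(K_w,M')$ contains free submodules $I$ of any finite rank. Put $W_i=M'\otimes\Lambda_{-a}/(p^i,T^i)$, and consider the exact sequence of \'etale cohomology
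$$\coh^1_c(U,W_i)\to\coh^1(U,W_i)\to\bigoplus_{z\in S\cup\Sigma}\coh^1(K_z,W_i)\to\coh^2_c(U,W_i).$$
The groups with compact support are finite, and $\varprojlim_i\coh^2_c(U,W_i)$ is finitely generated over $\Lambda$. Since $w$ splits completely, $I\otimes\Lambda$ embeds in $\varprojlim_i\coh^1(K_w,W_i)$. If the rank of $I$ is large, some non-zero $\alpha\in I\otimes\Lambda$ maps to zero in $\varprojlim_i\coh^2_c(U,W_i)$.

For each $i$, consider the tuples $(\xi',(m'_v))$ with values in $W_i$ that are unramified over $U$, satisfy (S1), and have class $\alpha$ at $w$ and class $0$ on $\Sigma-\{w\}$. They form a non-empty finite set. An element of the projective limit of these sets is of kind (II), and has $\xi'\neq0$.
\end{proof}

\begin{lemma}\label{l:dual}
The module $X_\cG$ is torsion if and only if $X_{\cG^D}$ is.
\end{lemma}
\begin{proof}
Suppose $X_{\cG^D}$ is killed by $f\neq0$. Choose a ramified $a$ with $\kappa_a(f)\neq0$. If $\zeta\in\mu_{p^\infty}$ has large order, the character $\chi=\zeta^a$ satisfies $\chi(f)\neq0$ and $\chi\notin\cE$. Then $r_{\cG^D}(\chi)=0$. Lemma \ref{l:compare} and Proposition \ref{p:kt} give $r_\cG(\chi)=0$, so $X_\cG$ is torsion.
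\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torsion}]
Suppose $X_\cG$ is not torsion. By Lemma \ref{l:dual} there are non-zero homomorphisms $\mathbf x:X_\cG\to\Lambda(\Gamma)$ and $\mathbf y:X_{\cG^D}\to\Lambda(\Gamma)$. After exchanging $\cG$ and $\cG^D$ if necessary, we may assume $M'\neq0$. Then $X^0_{\cG^D}$ is torsion: it is zero if $M=0$, and otherwise Lemma \ref{l:mult} applies. By Lemma \ref{l:generic}, choose a ramified $a$ such that
$$x=\kappa_a\circ\mathbf x\neq0,\qquad y=\kappa_{-a}\circ\mathbf y\neq0,\qquad\cS^0_{\cG^D}(\Lambda_{-a})=0.$$
Then $\xi'\neq0$, so $\eta=0$ by Proposition \ref{p:key}. By \eqref{e:pair}, $\omega(\xi_\sigma,\cdot)=0$ for all $\sigma$. Hence $\xi=0$, trivially if $M=0$ and by Proposition \ref{p:simple}(b) otherwise. So $x=0$, a contradiction.
\end{proof}

\section{Monsky's theorem in infinitely many variables}\label{s:monsky}

In this section $\Gamma$ is any countably infinite product of copies of $\Z_p$, and $H_0\subset H(\Gamma)$ is a dense $\Z_p$-submodule. For a finitely generated submodule $V\subset H(\Gamma)$, put
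$$V[j]=\{\zeta^a\mid a\in V\}\subset\hG,$$
where $\zeta$ is a primitive $p^j$th root of unity.

\begin{definition}
A set $Z\subset\hG$ is \emph{$c$-thin} if there are a finitely generated $V\subset H_0$ and a constant $C_2$ such that
\begin{equation}\label{e:thin}
|Z\cap\chi V[j]|\leq C_2\,p^{-cj}\,|V[j]|\qquad\text{for all }\chi\in\hG\text{ and all }j.
\end{equation}
\end{definition}

Inequality \eqref{e:thin} persists when $V$ is enlarged. So a finite union of $c$-thin sets is $c$-thin.

\begin{mytheorem}\label{t:monsky}
Let $Z\subset\hG$. Suppose that for every $\Z_p$-flat $\chi_1\hG_1$ of finite codimension, including $\hG$ itself, there is a non-zero $f\in\Lambda(\Gamma_1)$ such that $\psi(f)=0$ whenever $\psi\in\hG_1$ and $\chi_1\psi\in Z$. Then $Z$ is $c$-thin for every $c$.
\end{mytheorem}

\subsection{Rigidity}
Put $\Omega=\F_p[[\Gamma]]$. For $u\in\Z_p^\times$, let $f\mapsto f^{[u]}$ be the automorphism induced by $\gamma\mapsto\gamma^u$. Call an element $\gamma-1$ \emph{linear} if $\gamma$ is not a $p$th power. We use Chai's rigidity theorem \cite[Theorem 4.3]{chai} for formal tori. It says that if an irreducible element of $\overline\F_p[[\Z_p^n]]$ generates an ideal stable under an open subgroup of $\Z_p^\times$, then it is a unit multiple of a linear element.

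\begin{lemma}\label{l:rigid}
Suppose $f\in\Omega$ is non-zero and has no linear factor. Then there are $u\in\Z_p^\times$ and a quotient $\Z_p^n$ of $\Gamma$ such that $f$ and $f^{[u]}$ have non-zero, relatively prime images in $\F_p[[\Z_p^n]]$.
\end{lemma}
\begin{proof}
Write $\Gamma=\varprojlim\Z_p^n$ and let $f_n$ be the image of $f$ at level $n$. The order of vanishing of $f_n$ at the origin is finite and constant for $n\geq n_0$, for some $n_0$. So a linear factor of $f_n$ remains linear at level $n_0$.

For $n\geq n_0$, consider the set of $\gamma\in\Gamma$ such that $\gamma-1$ is linear at level $n_0$ and divides $f_n$ at level $n$. These sets are closed and decreasing. An element of their intersection would give a linear factor of $f$. By compactness one of them is empty, so some $f_n$ has no linear factor.

By Chai's theorem, the stabilizer in $\Z_p^\times$ of each irreducible factor of $f_n$ over $\overline\F_p$ is not open. Being closed, it is finite. Hence all but finitely many $u$ will do.
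\end{proof}

\subsection{Approximate zeros}
A character $\chi$ maps $\Omega$ to $\overline\Z_p/p$. For rational $0<\epsilon\leq1$, put
$$Z(f,\epsilon)=\{\chi\in\hG\mid\chi(f)\equiv0\bmod p^\epsilon\}.$$

\begin{lemma}\label{l:approx}
Let $f\in\Omega$ be non-zero. For every $c\geq0$, the set $Z(f,\epsilon)$ is contained in the union of a $c$-thin set and finitely many $\Z_p$-flats of codimension one.
\end{lemma}
\begin{proof}
We use induction on $c$, for all $\Gamma$ and $H_0$ at once. The case $c=0$ is trivial. We have $Z(f_1f_2,\epsilon)\subset Z(f_1,\epsilon/2)\cup Z(f_2,\epsilon/2)$. For a linear element, $Z(\gamma-1,\epsilon)$ is a finite union of flats of codimension one. Removing a linear factor lowers the order of vanishing at the origin. So we may assume that $f$ has no linear factor and is not a unit. Let $u$ be given by Lemma \ref{l:rigid}.

By Lemma \ref{l:generic} there is a surjective $a\in H_0$ with $\kappa_a(f)\neq0$. Write $\Gamma=\Gamma'\times\gamma^{\Z_p}$, with $\Gamma'=\ker a$ and $a(\gamma)=1$, and put $\Omega'=\F_p[[\Gamma']]$. By Weierstrass preparation, $f$ is a unit times a monic polynomial in $\gamma-1$ over $\Omega'$, say of degree $l$. Thus $\Omega/(f)$ is free of rank $l$ over $\Omega'$.

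Let $f'\in\Omega'$ be the norm of $f^{[u]}\in\Omega/(f)$. It lies in the ideal $(f,f^{[u]})$. To see that $f'\neq0$, pass to a quotient $\Z_p^m$ of $\Gamma$ through which both $a$ and the quotient in Lemma \ref{l:rigid} factor. There $f$ and $f^{[u]}$ are still relatively prime, so the image of $f'$ is non-zero.

The element $\chi(f^{[u]})$ is a Galois conjugate of $\chi(f)$. Hence restriction to $\Gamma'$ maps $Z(f,\epsilon)$ into $Z(f',\epsilon)$. The fibers have bounded size. Indeed, once $\chi|_{\Gamma'}$ is fixed, $\chi(\gamma)-1$ is congruent modulo $p^{\epsilon/l}$ to one of the $l$ roots of a fixed polynomial. Only boundedly many $p$-power roots of unity lie in a residue class modulo $p^{\epsilon/l}$.

Apply the induction hypothesis to $f'$, using the image of $H_0$ in $H(\Gamma')$. Flats of codimension one pull back to flats of codimension one. Let $V'$ be the module attached to the $(c-1)$-thin part, and let $V\subset H_0$ be generated by $a$ and a lift of $V'$. A coset of $V[j]$ maps onto a coset of $V'[j]$, with fibers of size $p^j$. So the part of $Z(f,\epsilon)$ lying over the $(c-1)$-thin set is $c$-thin.
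\end{proof}

\begin{proof}[Proof of Theorem \ref{t:monsky}]
We again use induction on $c$, for all $\Gamma$, $H_0$ and $Z$. Take a non-zero $f\in\Lambda(\Gamma)$ vanishing on $Z$. We may assume it is not divisible by $p$. By Lemma \ref{l:approx}, it suffices to show that $Z\cap\chi_1\hG_1$ is $c$-thin when $\Gamma_1=\Gamma/\gamma^{\Z_p}$ with $\gamma\notin\Gamma^p$.

The set $\chi_1^{-1}Z\cap\hG_1$ satisfies the hypothesis of the theorem for $\Gamma_1$. By \eqref{e:dense} and induction it is $(c-1)$-thin, with a module $V_1\subset H_0\cap H(\Gamma_1)$. Choose $a\in H_0$ with $a(\gamma)=1$ and put $V=V_1\oplus\Z_pa$. A coset of $V[j]$ is a union of $p^j$ cosets of $V_1[j]$, and at most one of these meets $\chi_1\hG_1$. This gives \eqref{e:thin}.
\end{proof}

\section{Proofs of main theorems}\label{s:proofs}

We return to the extension $\cL$ fixed in \S\ref{su:not}.

\begin{proposition}\label{p:thin}
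For every dense submodule $H_0\subset H(\Gamma)$ and every $c$, the set $\Delta_A\cup\cE$ is $c$-thin.
\end{proposition}
\begin{proof}
We check the hypothesis of Theorem \ref{t:monsky} on a flat $\chi_1\hG_1$. Let $F$ be the fixed field of $\ker\chi_1$. The abelian variety $B=\operatorname{Res}_{F/K}A$ is potentially ordinary at $S$, and $\chi_1\psi\in\Delta_A$ implies $\psi\in\Delta_B$. The extension with group $\Gamma_1$ is of finite corank. By Theorem \ref{t:torsion}, some non-zero $f\in\Lambda(\Gamma_1)$ kills the modules attached to all simple factors for $B$. By Proposition \ref{p:kt} and Lemma \ref{l:compare}, $f$ vanishes on $\Delta_B\cap\hG_1$.

To cover $\cE$, multiply $f$ by $\prod_{v\in S}(\gamma_v^{[F:K][K':K]}-1)$, where $\gamma_v\neq1$ lies in the inertia subgroup of $\Gamma_1$ at $v$. Such elements exist by Lemma \ref{l:cft}(a).
\end{proof}

\subsection{The proof of Theorem \ref{t:main}}\label{su:pmain}
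Let $V$ satisfy \eqref{e:thin} for $\Delta_A\cup\cE$, and replace it by its saturation in $H(\Gamma)$. Define $L_c$ by $H(\Gamma_{L_c})=V$. Let $L\supset L_c$ be as in the theorem.

By Proposition \ref{p:kt} and Lemma \ref{l:compare}, $\Delta_A\cup\cE$ is the union of $\cE$ and the sets $\{\chi\mid r_\cG(\chi)>0\}$. Inside $\hG_L$, each of the latter is the zero set of the Fitting ideal of $X_\cG\otimes\Lambda(\Gamma_L)$. By Monsky's theorem \cite[Theorem 2.6]{mon}, the zero set of an ideal of $\Lambda(\Gamma_L)$ is a finite union of $\Z_p$-flats. The same is clear for $\cE\cap\hG_L$. Thus
\begin{equation}\label{e:flats}
(\Delta_A\cup\cE)\cap\hG_L=\bigcup_{i=1}^m\chi_i\hG_i.
\end{equation}
Put $W_i=H(\Gamma_i)$. The $i$th flat contains $\chi_i(V\cap W_i)[j]$ for all $j$. So \eqref{e:thin} gives
\begin{equation}\label{e:codim}
\rank V/(V\cap W_i)\geq c.
\end{equation}
In particular, every flat in \eqref{e:flats} has codimension at least $c$. These flats contain $O(p^{n(e-c)})$ characters of order dividing $p^n$. The multiplicities $s(\chi)$ are bounded by Lemma \ref{l:compare}, and the estimate for the corank follows. \qed

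\subsection{The proof of Theorem \ref{t:fg}}\label{su:pfg}
Use \eqref{e:flats} for $L'$, with $c=d$. The condition
\begin{equation}\label{e:general}
H(\Gamma_L)\cap W_i=0\qquad\text{for all }i
\end{equation}
defines a non-empty Zariski open subset of the Grassmannian. Under it, $\hG_L$ meets each flat in a finite set. This proves (a). By Proposition \ref{p:kt}, part (c) holds for any $F_0$ through which the finitely many characters in $\Delta_A\cap\hG_L$ factor.

Next we show that $A(L)_{tor}$ is finite. The set $\cE\cap\hG_L$ is finite, so the inertia group at $v_0$ is open in $\Gamma_L$. Let $E$ be the completion of $K'$ above $v_0$. Then $EL/E$ is a pro-$p$ extension with finite residue field. The prime-to-$p$ torsion of $A$ over a finite layer embeds in the special fiber of the N\'eron model. Along the tower, neither the identity component nor the prime-to-$p$ part of the component group changes. So the prime-to-$p$ torsion is finite. Inertia over $E$ acts trivially on $A[p^\infty](\overline E)$. Hence the $p$-primary torsion of $A(EL)$ is defined over a finite unramified extension of $E$. It is finite because the formal group has no torsion points.

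Let $t=|A(L)_{tor}|$. By (c), $A(L)/A(F_0)$ is a torsion group. So $\sigma P-P$ is a torsion point for all $P\in A(L)$ and $\sigma\in\Gal(L/F_0)$. Therefore $tA(L)\subset A(F_0)$, and (b) follows. \qed

\subsection{The proof of Corollary \ref{c:all}}
By Weil restriction, it suffices to treat simultaneously the countably many $A/K$ that are potentially ordinary at $S$. Take $H_0$ to be generated by a sequence $a_1,a_2,\dots$. Put $b_r=\sum_np^nx_{rn}a_n$ for $1\leq r\leq d$, where the $x_{rn}\in\Z_p$ are independent and distributed by Haar measure.

Fix $A$. The module $V$ of \S\ref{su:pmain}, for $c=d$, lies in the $\Q_p$-span of $a_1,\dots,a_N$ for some $N$. Fix the $x_{rn}$ with $n>N$. Then $V$ and all possible $b_r$ lie in $H(\Gamma_{L'})$ for a single multiple $\Z_p$-extension $L'$. By \eqref{e:codim}, the $b_r$ are linearly independent modulo each $W_i$, unless the remaining coordinates lie in a proper algebraic subset. By Fubini's theorem, the $b_r$ almost surely define a $\Z_p^d$-extension $L$ satisfying \eqref{e:general}, and then $A(L)$ is finitely generated. A countable union of null sets is null. \qed

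\subsection{The proofs of Theorem \ref{t:density} and Corollary \ref{c:dir}}
Apply Proposition \ref{p:thin} with the module $H_0$ of Lemma \ref{l:cft}(c). The field $F_n$ is finite over $K$. There is a constant $C_3$ such that every character in $V[j]$ factors through $\Gal(F_n/K)$ when $C_3p^j\leq n$. Take the largest such $j$. The character group of $\Gal(F_n/K)$ is a union of cosets of $V[j]$, so \eqref{e:thin} gives the first estimate. The second follows because $s(\chi)$ is bounded, and is zero outside $\Delta_A$.

For the corollary, let $S$ be the set of prime factors of $m$. The Carlitz tower of conductor $m^\infty$ has group $\prod_{P\in S}\cO_P^\times=\Phi\times\Gamma$, where $\Phi$ is finite and $\Gamma$ is the group of principal units. The subfield $\cL$ with group $\Gamma$ is of finite corank and contains no constant extension. Let $E$ be the subfield with group $\Phi$, and put $B=\operatorname{Res}_{E/K}A$. Let $\tau$ be a character of $\Phi$ and $\psi\in\hG$. If $L(A,\tau\psi,1)=0$, then $\psi\in\Delta_B$. Now apply Theorem \ref{t:density} to $B$. If $m$ is not square-free, the same proof applies: the characters of $\Gamma$ modulo $m^n$ form a finite group containing $V[j]$ whenever $C_3p^j\leq n$. \qed

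\end{document}
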